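\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\overline{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\osum}{\sideset{}{'}\sum}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Tails of the number of holes of the Wiener sausage]{Both tails and all moments of the number of holes\\ of the planar Wiener sausage}
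\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_T$ be the number of holes of the Wiener sausage of radius $1$ and duration $T$ in the plane. Guillaume proved that $\E[N_T]$ is of order $T/(\log T)^2$, and then that $N_T(\log T)^2/T$ converges in $L^1$ to a constant $\kappa$. We determine the probability of every upward and every downward deviation of $N_T$, up to absolute constants in the exponent. It follows that $\E[N_T^p]^{1/p}\sim\kappa T/(\log(T/p))^2$, uniformly for $1\le p=o(T)$. Exceeding the mean by a factor $a>1$ has probability $\exp(-\Theta(T^{1-1/\sqrt a}))$, and having no hole at all has probability $\exp(-\Theta(T^{1/3}))$. Falling below a fraction $a<1$ of the mean has probability $T^{-I(a)+o(1)}$, and we identify $I(a)$ by a variational formula. The proofs rest on a Poisson-type tail bound for the number of holes in a small square, which holds however often the path returns to its neighbourhood.
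\end{abstract}

\maketitle

\section{Introduction}

\subsection{The hole count and its tails}

Let $B$ be a standard planar Brownian motion and $K_T:=B[0,T]$. The \emph{holes} of the Wiener sausage $\{\dist(\cdot,K_T)\le r\}$ are the bounded components of its complement, and $\beta_1^T(r)$ is their number. We put $N_T:=\beta_1^T(1)$. By scaling, $\beta_1^T(r)$ has the law of $N_{T/r^2}$, so statements about $N_T$ cover all radii.

Rataj, Spodarev and Meschenmoser \cite{RSM} showed that $\E[N_T]$ is finite. Building on a lower bound from \cite{GuI}, Guillaume \cite[Theorem~1.1]{GuII} proved that
\begin{equation}\label{e:order}
\E[N_T]\asymp T/(\log T)^2 .
\end{equation}
He has since shown that $N_T(\log T)^2/T$ converges in $L^1$ to a constant $\kappa\in(0,\infty)$, which is $4c_{\mathrm{tot}}$ in the notation of \cite[Theorem~E]{GuIII}; that paper also has a strong law at unit time and small radius. None of these results bounds a moment of $N_T$ beyond the first. The obstacle is that a sausage of given area and diameter can have arbitrarily many holes \cite{GuPS}.

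We replace \eqref{e:order} by two-sided estimates for the whole distribution. Let $\bar n_T:=\kappa T/(\log T)^2$, and for real $n\ge0$ put
\[
J_T(n):=\begin{cases}
\min\bigl(1+\sqrt{\kappa T/n}-\log T,\ T^{1/3}\bigr), & 0\le n\le\bar n_T,\\[2pt]
T\exp\bigl(-\sqrt{\kappa T/n}\,\bigr), & \bar n_T\le n\le T,\\[2pt]
n\log(2n/T), & n>T,
\end{cases}
\]
with $J_T(0)=T^{1/3}$.

\begin{theorem}[Both tails, in the whole range]\label{t:main}
There are absolute constants $c,C,T_0\in(0,\infty)$ such that, for every $T\ge T_0$,
\begin{align}
e^{-CJ_T(n)}&\le\Prob[N_T\ge n]\le2e^{-cJ_T(n)}\qquad\text{for all }n\ge\bar n_T,\label{e:up}\\
e^{-CJ_T(n)}&\le\Prob[N_T\le n]\le2e^{-cJ_T(n)}\qquad\text{for all }0\le n\le\bar n_T.\label{e:low}
\end{align}
In particular $-\log\Prob[N_T=0]\asymp T^{1/3}$, and $-\log\Prob[N_T\ge a\bar n_T]\asymp T^{1-1/\sqrt a}$ for each fixed $a>1$.
\end{theorem}

If one writes $N_T=\kappa T/(\log T+y)^2$, then the random variable $y$ has the tails of a Gumbel law: exponential on the right, up to $T^{1/3}$, and doubly exponential on the left, down to $-\log T+O(1)$.

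\subsection{Moments and an exact rate}

The estimate \eqref{e:order} and its refinement in \cite{GuIII} concern the case $p=1$ of the next statement.

\begin{corollary}[All moments]\label{c:mom}
For fixed $r>0$, uniformly over $p\ge1$ as $T/p\to\infty$,
\[
\E\bigl[\beta_1^T(r)^p\bigr]^{1/p}\ \sim\ \frac{\kappa\,T}{r^2(\log(T/p))^2}.
\]
\end{corollary}

For downward deviations on the scale of the mean we also find the constant in the exponent.

\begin{theorem}[The rate below the mean]\label{t:ldp}
For $0<a<1$ we have $\Prob[N_T\le a\bar n_T]=T^{-I(a)+o(1)}$ as $T\to\infty$, where
\[
I(a):=\inf\Bigl\{\tfrac12\int|\nabla\phi|^2:\ \phi\in H^1(\R^2),\ \int\phi^2=1,\ \int\phi^2e^{-2\pi\phi^2}\le a\Bigr\}.
\]
\end{theorem}

Comparison with Theorem~\ref{t:main} shows that $I(a)\asymp a^{-1/2}-1$.

The closest earlier results concern the area of the sausage and the range of a random walk. Theorem~\ref{t:ldp} is modelled on the theorem of van den Berg, Bolthausen and den Hollander \cite{BBH} for the area. Deviations of the planar range are studied by Bass, Chen and Rosen \cite{BCR} and by Liu and Vogel \cite{LV}, and those of the boundary of a transient range by Asselah and Schapira \cite{AS}. The scale $T^{1/3}$ occurs for a planar walk penalized by the boundary of its range, in Berestycki and Yadin \cite{BY}. The mean and the typical fluctuations of the number of holes of a lattice walk were analysed in the physics literature \cite{WCH}. The area and the range are monotone, subadditive and locally bounded, and the hole count has none of these properties.

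\subsection{Strategy}

Many holes in a small square must lie along a narrow channel between two almost parallel walls, and the path must touch these walls at many points. We charge each contact by a ruin estimate, an idea used for two or three contacts in \cite{GuII,GuIII}. To handle any number of contacts, we freeze one wall and charge the other. Every gap along the channel can be charged to at least one of the walls, and the geometric mean of the two resulting bounds is summable over all configurations. This gives a local tail $e^{-cn\log n}$.

The Euler characteristic writes $N_T$ as a sum of local terms, and these become independent once the endpoints of the excursions across large annuli are given, as in the study of cover times \cite{DPRZ}. We deduce that $N_T$ is almost subadditive in time. The dyadic decomposition of Varadhan and Le Gall \cite{LG92} and the block arguments of \cite{BCR} then give the upper tail: the path gains holes by separating $T/t$ blocks of duration $t$, each of which carries about $\kappa t/(\log t)^2$ of them.

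To have only $T/b^2$ holes, the path fills a region of diameter $\sqrt{T/b}$ and confines the holes to a boundary layer. Confinement costs $e^{-\Theta(b)}$, and so does making the layer thin enough. The matching upper bound compares holes with occupation times at two scales, which avoids the loss of a logarithm.

\subsection{Scope and organization}

From \cite{GuI,GuII,GuIII} we need only that $\kappa>0$. Besides standard Brownian estimates and concentration inequalities, we use Le Gall's expansion \cite{LG90} of the mean area,
\begin{equation}\label{e:area}
\E\bigl|\{\dist(\cdot,K_t)\le1\}\bigr|=\frac{2\pi t}{\log t}+\frac{a_2\,t}{(\log t)^2}+O\Bigl(\frac t{(\log t)^3}\Bigr)\qquad(t\to\infty),
\end{equation}
where $a_2$ is a constant, and the Donsker--Varadhan bounds recalled in Section~\ref{s:ldp}.

Section~\ref{s:geom} is deterministic, and Section~\ref{s:local} proves the local tail bound. Sections~\ref{s:exc} and~\ref{s:exp} contain the excursion estimates and the exponential moments. Section~\ref{s:up} proves \eqref{e:up} and Corollary~\ref{c:mom}, Section~\ref{s:low} proves \eqref{e:low}, and Section~\ref{s:ldp} proves Theorem~\ref{t:ldp}.

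\smallskip
\noindent\emph{Conventions.} Open and closed discs are written $D(x,r)$ and $\cD(x,r)$. The letters $c,C$ stand for positive absolute constants whose values vary; a constant with a subscript is fixed within an argument. All component counts below are measurable, since they can be tested with countably many points and polygonal paths, as in \cite[Lemma~2.3]{GuI}.

\section{Deterministic geometry}\label{s:geom}

For a compact $K\subset\R^2$ let $d:=\dist(\cdot,K)$, $S:=\{d\le1\}$ and $O:=\{d>1\}$. The \emph{holes of $K$} are the bounded components of $O$, and $N(K)$ is their number. They lie in the convex hull of $K$, because $d$ increases along the outer normal rays of the hull.

\subsection{Local complexity}

Fix a small absolute constant $\rho>0$. The \emph{sites} are the points of a translate of $\rho\Z^2$, and $Q_x:=x+[0,\rho]^2$. All estimates are uniform in the translate.

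\begin{definition}[Local complexity]
Let $\nu_x$ be the number of holes contained in $Q_x$, plus the numbers of components of $O\cap e$ for the four sides $e$ of $Q_x$. Put
\[
\alpha_x:=\one\{\tfrac12<d(x)\le2\},\qquad \zeta_x:=\alpha_x(1+\nu_x),\qquad Z(K):=\sum_x\zeta_x .
\]
Both $\alpha_x$ and $\zeta_x$ depend only on $K\cap\cD(x,2)$.
\end{definition}

Let $\chi$ be the Euler characteristic for \v Cech cohomology: for a compact planar set, the number of its components minus the number of bounded components of its complement. With $e_x,e_x'$ the two sides of $Q_x$ at $x$, put
\[
\xi_x:=-\chi(S\cap Q_x)+\chi(S\cap e_x)+\chi(S\cap e'_x)-\one\{x\in S\}.
\]
If $\alpha_x=0$, then $Q_x$ lies in $S$ or in $O$, and $\xi_x=0$. Every component of $S\cap Q_x$ meets $\partial Q_x$, since $S$ is a union of unit discs. Hence $|\xi_x|\le C\zeta_x$.

\begin{lemma}[Localization and gluing]\label{l:glue}
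Let $K$ be compact and connected, with $Z(K)<\infty$.
\begin{itemize}
\item[(a)] $N(K)=1+\sum_x\xi_x$ and $N(K)\le Z(K)$.
\item[(b)] Let $K$ be the union of compact sets $K^1,\dots,K^k$. The number of holes of $K$ that are not holes of any $K^i$ is at most
\[
Y:=\sum_x\zeta_x(K)\,\one\{\cD(x,2)\text{ meets at least two of the }K^i\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $N(K)=1-\chi(S)$, and the Mayer--Vietoris sequence gives $\chi(S)=-\sum_x\xi_x$. At most $\nu_x$ holes meet $Q_x$. If $U$ is a hole and $p\in\partial U$, then $d(p)=1$, and $U$ meets a square $Q_x$ with $|x-p|\le3\rho$, so that $\alpha_x=1$. This proves (a).

Since $S$ is connected, so is $\partial U$. It is covered by the closed sausages $S^i$ of the $K^i$. If no point of $\partial U$ lies in two of them, then $\partial U\subset S^i$ for one $i$, and $U$ is a hole of $K^i$. Otherwise take for $p$ a point in two of them; then $U$ is counted by $Y$.
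\end{proof}

\subsection{Channels}

\begin{lemma}[Lens]\label{l:lens}
Let $\delta\le\rho$, and suppose that $(-\delta,0)$ and $(\delta,0)$ lie in different components of $O$. Then some point of $\Lambda:=\{(u,v):|v|\le\delta^2-u^2\}$ is within distance $1$ of two points $y^+,y^-\in K$ with $|y_1^\pm|\le4\delta$ and $|y_2^\pm\mp1|\le17\delta^2$.
\end{lemma}

\begin{proof}
Every $y\in K$ satisfies $|y|^2-2\delta|y_1|+\delta^2>1$. So, for $z=(u,v)\in\Lambda$,
\begin{equation}\label{e:lens}
|z-y|^2-1>2(\delta-|u|)|y_1|-(\delta^2-u^2)-2vy_2 .
\end{equation}
Suppose that $|z-y|\le1$. Then $|u|<\delta$ and $|y_2|\le1+\delta^2$. Hence \eqref{e:lens} gives $|y_1|\le4\delta$, and so $y_2^2>1-17\delta^2$. Moreover $z$ is not on the lower arc of $\Lambda$ if $y_2>0$, since the right side of \eqref{e:lens} would then be nonnegative. Likewise $z$ is not on the upper arc if $y_2<0$.

Thus $S\cap\Lambda$ is the union of two closed sets, covered from above and from below, and neither separates the two tips in $\Lambda$. Their union does. By the Phragm\'en--Brouwer property of the closed disc, the two sets intersect.
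\end{proof}

A \emph{frame} at the site $x$ is a coordinate system with origin at a corner of $Q_x$ and first axis in a fixed finite $\rho$-dense set of directions, which includes the four lattice directions. In a frame let $o^\pm:=(0,\pm1)$ and $K^\pm:=K\cap\cD(o^\pm,\frac14)$. When these sets are nonempty, the lower and upper \emph{walls} are the functions of $|u|<2\rho$ given by
\[
f(u):=\max_{y\in K^-}\Bigl(y_2+\sqrt{1-(u-y_1)^2}\Bigr),\qquad g(u):=\min_{y\in K^+}\Bigl(y_2-\sqrt{1-(u-y_1)^2}\Bigr).
\]
The functions $f(u)+u^2$ and $u^2-g(u)$ are convex. Hence at a local maximum of $f-g$ both walls are differentiable, and $f'=g'$. There the optimal points $y^\pm\in K^\pm$ are unique, and their unit circles are tangent to the walls. We call these points the \emph{contacts}.

\begin{definition}[Channels]
An \emph{$n$-channel} is a sequence $u_0<\dots<u_n$ of local maxima of $f-g$, with contacts $y_i^\pm\in\cD(o^\pm,\frac18)$, such that $f-g$ has a zero in each \emph{gap} $[u_{k-1},u_k]$. A \emph{flat} $n$-channel is defined in the same way, with $g$ replaced by $0$ and with lower contacts only.
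\end{definition}

\begin{lemma}[Many holes force a channel]\label{l:channel}
If $n\ge1$ and $\nu_x\ge9n+6$, then some frame at $x$ has an $n$-channel or a flat $n$-channel.
\end{lemma}

\begin{proof}
Either $Q_x$ contains $n+2$ holes, or $O\cap e$ has at least $2n+2$ components for a side $e$.

\emph{Holes.} Choose a point in each of the $n+2$ holes. Let $p,p',p''$ be three of these points, with $r:=|p''-p|\ge|p'-p|$. Apply Lemma~\ref{l:lens} to $p$ and $p'$. Since $|p''-y^\pm|>1$, the point $p''$ is within $Cr^2$ of the line $pp'$. So the lines $pp'$ and $pp''$ make an angle $O(\rho)$. Consequently there is a frame in which every line through two of the points has slope $O(\rho)$.

Order the points $p_0,\dots,p_{n+1}$ by abscissa. Lemma~\ref{l:lens} shows that $K^\pm\ne\emptyset$, and that $f\ge g$ somewhere between $p_i$ and $p_{i+1}$. Each $p_i$ lies strictly above $f$ and strictly below $g$. So $f-g$ has a nonnegative local maximum $u_i$ between $p_i$ and $p_{i+1}$, and a zero in each gap.

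It remains to locate the contacts. Let $F,G$ be the functions whose graphs are the semicircles tangent to the walls at $u_i$, and let $\delta:=|p_{i+1}-p_i|$. The function $F-G$ is nonnegative and stationary at $u_i$, and negative at the abscissae of $p_i$ and $p_{i+1}$. So it is $O(\delta^2)$ between them, and both points are within $O(\delta^2)$ of the graph of $F$. Hence $F'(u_i)=O(\rho)$, and $|y_i^\pm-o^\pm|=O(\rho)$.

\emph{A side.} Take $e$ on the first axis, and choose a point in each of $2n+2$ components. Between two consecutive points, $e$ meets a unit disc centred in $K$ that contains neither of them. Its centre is within $O(\rho)$ of $o^+$ or $o^-$. After a half-turn of the frame if necessary, it is near $o^-$ for $n+1$ of the $2n+1$ intervals. The maxima of $f$ on these intervals form a flat channel; at each of them $f'=0$ and $f=O(\rho^2)$, which locates the contact.
\end{proof}

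\begin{lemma}[One wall locates the other]\label{l:rigid}
In a channel, let $a_i^\pm$ be the abscissa of $y_i^\pm$, and let $l:=u_k-u_{k-1}$.
\begin{itemize}
\item[(a)] The sequences $(a_i^\pm)$ are nondecreasing, and $a_k^\pm-a_{k-1}^\pm\ge l$ for at least one sign. In a flat channel this holds for the sign $-$.
\item[(b)] Let $w\in[u_{k-1},u_k)$, $p:=(w,g(w))$ and $i\in\{k-1,k\}$. Then $K^-$ misses $D(p,1-Cl^2)$, $|y_i^--p|\le1+Cl^2$, and $a_i^-$ is within $Cl$ of a number determined by $w$ and $g$. If the channel is not flat, the same holds with the walls exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The mixed derivative of $\sqrt{1-(u-a)^2}$ in $(u,a)$ is positive, so the optimal $a$ is nondecreasing in $u$. The equality $f'(u_i)=g'(u_i)$ gives $a_i^-+a_i^+=2u_i$, or $a_i^-=u_i$ in the flat case.

(b) Take right derivatives. The nondecreasing functions $f'+2u$ and $2u-g'$ have increments over the gap that add up to $4l$. So $f'$ and $g'$ are within $Cl$ of $f'(u_i)$ on the gap. This gives the last claim, since $a_i^--u_i$ is a Lipschitz function of $f'(u_i)$. As $f-g$ has a zero, it also gives $|f-g|\le Cl^2$ on the gap. Finally, the point $(w,f(w))$ is at distance at least $1$ from $K^-$, and within $Cl^2$ of the circle tangent to $f$ at $u_i$.
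\end{proof}

\section{The local estimate}\label{s:local}

An \emph{excursion set} in a disc is the union of finitely many independent Brownian paths, each started at a prescribed point, stopped on leaving the disc, and conditioned on a prescribed exit point. We use the following form of the strong Markov property throughout. Take disjoint discs, each with a smaller concentric closed disc. An \emph{excursion} runs from a hitting time of an inner disc to the next exit from its outer disc. Given their endpoints and the other pieces of the path, the excursions are independent conditioned Brownian paths.

\begin{lemma}[Pricing the contacts]\label{l:contacts}
Let $\Gamma$ be the intersection of $\cD(o,\frac14)$ with an excursion set in $D(o,\frac12)$. For $1\le i\le m$, let $D_i$ be an open disc of radius at least $\frac12$, and let $A_i\subset\cD(o,\frac18)$ be a closed set all of whose points are within $h_i>0$ of $D_i$. Suppose that the abscissae of $A_{i+1}$ exceed those of $A_i$ by at least $l_i>0$. Then
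\[
\Prob[\Gamma\text{ meets every }A_i\text{ and no }D_i]\le C^m\Bigl(\prod_{i\le m}h_i\Big/\prod_{i<m}l_i\Bigr)^{5/6}.
\]
\end{lemma}

\begin{proof}
Run the paths one after another. Let $\tau_1<\tau_2<\cdots$ be the first hitting times of the sets $A_i$, in chronological order, and let $i(j)$ be the index hit at $\tau_j$. Follow the path from $\tau_j$ until the first of the following: the time $\tau_{j+1}$, an entrance into $D_{i(j)}$, or a displacement $\frac18$. Let $X_j$ be its maximal displacement in that period, and $X_j:=0$ if $\tau_j$ does not exist.

By Harnack's inequality, the conditioning changes probabilities inside $\cD(o,\frac14)$ by a bounded factor. So the ruin estimate gives $\Prob[X_j\ge s\mid\mathcal F_{\tau_j}]\le Ch_{i(j)}/s$ for all $s>0$. By successive conditioning, $\E\prod_j(X_j/h_{i(j)})^{5/6}\le C^m$.

On the event of the lemma, $X_m=\frac18$, and for $j<m$ the variable $X_j$ is at least half the distance between the positions at $\tau_j$ and $\tau_{j+1}$. Among the spanning trees on $m$ points of a line, the product of the edge lengths is least for the tree joining neighbours, by Kruskal's algorithm. Hence $\prod_jX_j\ge8^{-m}\prod_il_i$, and Markov's inequality concludes.
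\end{proof}

\begin{proposition}[Local tail]\label{p:local}
If $K$ is an excursion set in $D(x,4)$, then $\Prob[\zeta_x\ge n]\le Ce^{-cn\log n}$ for $n\ge1$. The constants do not depend on the number of paths or on their endpoints.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:channel} it suffices to show that, in a fixed frame, an $n$-channel or a flat $n$-channel has probability at most $C^nn^{-n/8}$.

\emph{Step 1: codes.} Let $[w_k,w_k+\Delta_k]$ be a longest dyadic interval in the $k$-th gap, whose length is then less than $4\Delta_k$. Give the gap a sign for which Lemma~\ref{l:rigid}(a) holds. The intervals and the signs form the \emph{code} of the channel. For $0\le i\le n$ put $\sigma_i:=\min(\Delta_i,\Delta_{i+1})$, with $\Delta_0=\Delta_{n+1}:=1$. Given the lengths, there are at most $C/\Delta_1$ choices of $w_1$, and then at most $C\max(\Delta_k,\Delta_{k+1})/\Delta_{k+1}=C\Delta_k/\sigma_k$ choices of $w_{k+1}$. So the number of codes with given lengths is at most
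\begin{equation}\label{e:codes}
C^n\prod_{k=1}^n\Delta_k\Big/\prod_{i=0}^n\sigma_i .
\end{equation}

\emph{Step 2: the probability of a code.} Condition on everything except the excursions from $\cD(o^-,\frac14)$ to $\partial D(o^-,\frac12)$, and on their endpoints. This fixes $g$. The gaps of sign $-$ cut $\{0,\dots,n\}$ into runs. In each run select an index $i$ with the least $\sigma_i$.

Apply Lemma~\ref{l:rigid}(b) to a gap $k$ adjacent to $i$ with $\Delta_k=\sigma_i$, and with $w=w_k$. It gives a disc $D_i$, fixed by the conditioning, which $K^-$ misses and which is within $C\sigma_i^2$ of $y_i^-$. It also places $a_i^-$ in one of at most $C$ fixed intervals of length $\sigma_i/4$. At the cost of a factor $C^n$, we fix these intervals. If a gap $k$ of sign $-$ separates two consecutive runs, both selected indices have $\sigma_i\le\Delta_k$, so their intervals are at least $\Delta_k/2$ apart, by Lemma~\ref{l:rigid}(a). The index selected in a run that starts at $k$ has $\sigma_i\le\sigma_k$. Lemma~\ref{l:contacts} now bounds the probability of the code by
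\[
C^n\Bigl(\sigma_0^2\prod_{k\text{ of sign }-}\sigma_k^2/\Delta_k\Bigr)^{5/6}.
\]
Exchanging the walls gives the same bound with the sign $+$. Taking the geometric mean, the probability is at most
\begin{equation}\label{e:price}
C^n\Bigl(\prod_{i=0}^n\sigma_i^2\Big/\prod_{k=1}^n\Delta_k\Bigr)^{5/12}.
\end{equation}
For a flat channel all signs are $-$, and the first bound already implies \eqref{e:price}.

\emph{Step 3: summation.} Since $\prod_i\sigma_i\ge\prod_k\Delta_k^2$, the product of \eqref{e:codes} and \eqref{e:price} is at most $C^n\prod_k\Delta_k^{1/4}$. As $\sum_k\Delta_k\le1$, we have $\prod_k\Delta_k^{1/8}\le n^{-n/8}$. The remaining factor $\prod_k\Delta_k^{1/8}$ sums to at most $C^n$ over the dyadic lengths.
\end{proof}

Each excursion from $\cD(x,2)$ to $\partial D(x,4)$ hits $\cD(x,\frac12)$ with probability at least $c$, whatever its endpoints, and then $\zeta_x=0$. By the Cauchy--Schwarz inequality, an excursion set made of $j$ such excursions satisfies
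\begin{equation}\label{e:j}
\Prob[\zeta_x\ge n]\le Ce^{-cj-cn\log n}\quad(n\ge1),\qquad\text{and so}\qquad\E[e^{\zeta_x}-1]\le Ce^{-cj}.
\end{equation}
We also record a bound on the number of excursions. The time $\tau$ needed for a displacement $R$ satisfies $\E e^{-\lambda\tau/R^2}\le Ce^{-c\sqrt\lambda}$. By Chernoff's bound, if each excursion requires such a displacement, then
\begin{equation}\label{e:count}
\Prob[k\text{ excursions are completed by time }T]\le e^{-ck^2R^2/T}\le e^{-k}\qquad(k\ge CT/R^2).
\end{equation}

\begin{proposition}[Fixed times]\label{p:crude}
Let $T\ge1$ and $Z_T:=Z(K_T)$. Then
\begin{align}
\Prob[\max\nolimits_x\zeta_x(K_T)\ge n]&\le CTe^{-cn\log n}&&(n\ge1),\label{e:max}\\
\Prob[Z_T\ge n]&\le e^{-cn\log(n/T)}&&(n\ge CT).\label{e:crude}
\end{align}
In particular $\E[e^{Z_T}]\le e^{CT}$.
\end{proposition}

\begin{proof}
Fix a site $x$, an integer $n\ge2$ and a small $\epsilon>0$. Read backwards from time $T$, the path makes a loop in each dyadic annulus around $B_T$ with conditional probability at least $c$. So, outside an event of probability $C\epsilon^c$, it separates $D(B_T,\epsilon)$ from $\partial D(B_T,\frac12)$. Every closed unit disc that misses $K_T$ is then at distance at least $\epsilon$ from $B_T$.

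Suppose that this holds and that $\zeta_x(K_T)\ge n$. Choose a point in each component counted by $\nu_x$, and let $\mathcal D$ be the union of the closed unit discs around these points. Along the ray from $B_T$ directed away from $x$, the distance to $\mathcal D$ grows at rate at least $\frac12$. So the path continued after $T$ gets outside $D(x,4)$ without meeting $\mathcal D$ with conditional probability at least $c\epsilon^C$. Such a continuation does not decrease $\zeta_x$. When it ends, the trace in $\cD(x,2)$ is that of the first $j$ complete excursions, for some $j$. Summing \eqref{e:j} over $j$ gives
\[
\Prob[\zeta_x(K_T)\ge n]\le C\epsilon^c+C\epsilon^{-C}e^{-cn\log n}.
\]
Taking for $\epsilon$ a small power of $n^{-n}$, we get $Ce^{-cn\log n}$. The same probability is at most $\Prob[d(x)\le2]\le Ce^{-c|x|^2/T}$. The geometric mean of the two bounds, summed over $x$, gives \eqref{e:max}.

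For \eqref{e:crude}, split the sites into boundedly many classes within which the discs $\cD(x,4)$ are disjoint. Fix a class and let $k_0:=n(T/n)^{1/4}$. By \eqref{e:count}, more than $k_0$ excursions of this class are completed by time $T$ with probability at most $\exp(-cn\sqrt{n/T})$. For fixed $k\le k_0$, evaluate the $\zeta_x$ on the first $k$ excursions. Given the endpoints they are independent, at most $k$ of them can be nonzero, and $\E e^{\theta\zeta_x}\le\exp(Ce^{C\theta})$ for $\theta\ge0$, by Proposition~\ref{p:local}. Chernoff's bound, with $\theta$ a small multiple of $\log(n/T)$, shows that their sum exceeds $cn$ with probability at most $e^{-c'n\log(n/T)}$. We sum over $k$. At most one site of the class has an unfinished excursion at time $T$, and \eqref{e:max} controls that site.
\end{proof}

\section{Excursions at a large scale}\label{s:exc}

Let $R$ exceed a large absolute constant, and put $L:=\log R$. Tile the plane by squares of side $R$, called \emph{cells} and named by their centres $z$. The \emph{excursions of $z$} run from $\cD(z,4R)$ to $\partial D(z,8R)$, and $k_z$ is the number completed by time $T$. A cell is \emph{exceptional} if $B_0\in\cD(z,4R)$, or if one of its excursions is in progress at time $T$. There are at most $C$ such cells. A primed sum runs over the other cells, or over their sites.

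We write $\bP$ and $\bE$ for the law of $k$ independent excursions of a cell, with prescribed endpoints on the two circles. Bounds under $\bP$ are uniform in $k\ge1$ and in the endpoints. Inside a primed sum, $\bE$ refers to the $k_z$ pairs of endpoints of the actual path.

\subsection{One cell}

Let $G_i$ be the expected occupation density of the $i$-th excursion. If it starts at $a$, and $h$ is the Poisson kernel at its exit point, then $G_i(x)=G(a,x)h(x)/h(a)$. Here $G$ is the Green function of $D(z,8R)$, which equals $\frac1\pi\log(R/|x-y|)+O(1)$ for $x,y\in D(z,3R)$. Thus $G_i\asymp1$ and $|\nabla G_i|\le C/R$ on $D(z,2R)$. For $x$ in the cell and $\epsilon\le4$, the strong Markov property gives
\begin{equation}\label{e:hit}
\bP[\text{excursion $i$ hits }\cD(x,\epsilon)]=\frac{\pi G_i(x)}{\log(R/\epsilon)+O(1)} .
\end{equation}
Let $\ell$ be the time that one excursion spends in a square of side $\epsilon R\le R$ inside $D(z,2R)$, divided by the area of that square. Kac's moment formula gives
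\begin{equation}\label{e:kac}
\bE[\ell]\asymp1,\qquad\bE[\ell^j]\le C^jj!\,(\log(2/\epsilon))^{j-1}\quad(j\ge1).
\end{equation}

A \emph{visitor} of a site $x$ is an excursion that hits $\cD(x,2)$. Let $p_i\asymp1/L$ be the probability that the $i$-th excursion is a visitor, and put $s=s_x:=\sum_ip_i$.

\begin{lemma}[One site]\label{l:site}
There is a constant $c_\xi$ such that, for every site $x$ of the cell,
\begin{itemize}
\item[(a)] $\bE[e^{\zeta_x}-1]\le CL^{-1}se^{-s/2}$;
\item[(b)] $\bE[\zeta_x;\ x\text{ has at least two visitors}]\le CsL^{-2}$;
\item[(c)] $\bE[\xi_x]=c_\xi L^{-1}se^{-s}+O(sL^{-2})$, and the same holds for $\alpha_x$ with $\log4$ in place of $c_\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the excursions from $\cD(x,2)$ to $\partial D(x,4)$ \emph{inner}. After an inner excursion, a visitor makes no further one with probability $(\log2)/L+O(L^{-2})$, by the logarithmic ruin formula. So the $i$-th excursion contains exactly $j\ge1$ inner ones with probability at most $Cp_i/L$. Condition on the endpoints of all inner excursions and apply \eqref{e:j}. The event that the set of visitors is $V\neq\emptyset$ contributes to $\bE[e^{\zeta_x}-1]$ at most
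\[
C\prod_{i\in V}\frac{Cp_i}L\prod_{i\notin V}(1-p_i).
\]
The sum over the sets $V$ with $m$ elements is at most $Ce^{-s}(Cs/L)^m/m!$. Summing over $m\ge1$ gives (a), and over $m\ge2$ gives (b).

For (c), compare the inner excursions of one visitor with those of a free Brownian motion started uniformly on $\partial D(x,2)$. From a distance at least $R$, the free hitting distribution of $\cD(x,2)$ is uniform up to a factor $1+O(1/R)$. Subtracting the paths that first leave $D(z,8R)$, we find that the entrance point of a visitor is uniform up to a factor $1+O(L/R)$. The same subtraction changes each return kernel from $\partial D(x,4)$ to $\partial D(x,2)$ by a factor $1+O(1/L)$. The function $h$ is constant on $\cD(x,4)$ up to a factor $1+O(1/R)$. Hence, on the event that there are exactly $j$ inner excursions, their law has density $L^{-1}(\log2)(1+O(1/L))^j$ with respect to that of the first $j$ free ones.

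By \eqref{e:j}, the mean of $\xi_x$ for the $i$-th excursion alone is therefore $p_iL^{-1}(c_\xi+O(1/L))$, where
\[
c_\xi:=(\log2)\sum_{j\ge1}\E[\xi_x(\text{the first $j$ free inner excursions})].
\]
For $\alpha_x$ the ruin formula gives $p_iL^{-1}(\log4+O(1/L))$. Multiply by $\prod_{i'\ne i}(1-p_{i'})=e^{-s}+O(1/L)$, sum over $i$, and use (b).
\end{proof}

\subsection{Summing over the cells}

A \emph{cell functional} $F_z$ is a function of the list of excursions of $z$ that vanishes on the empty list.

\begin{lemma}[Decoupling]\label{l:dec}
Let $F_z,F'_z$ be cell functionals with $\bE[e^{F_z}]\,\bE[e^{F'_z}]\le1$ for all $k$ and all endpoints. Then, for $T\ge R^2$ and $u\ge0$,
\[
\Prob\Bigl[\osum_z(F_z+F'_z)\ge u\Bigr]\le C(T/R^2)e^{-cu}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\bE\exp(\frac12(F_z+F_z'))\le1$. Split the cells into boundedly many classes within which the discs $\cD(z,8R)$ are disjoint. Fix a class and an integer $k$. Evaluate $\frac12(F_z+F_z')$ on the first $k$ excursions of the class, and sum over its cells with $B_0\notin\cD(z,4R)$, either with or without the cell of excursion number $k+1$. Conditioning on the endpoints shows that the exponential of either sum has mean at most $1$. The primed sum over the class is one of these two sums, with $k$ the number of completed excursions. By \eqref{e:count}, this number is at most $CT/R^2+u$ outside an event of probability $e^{-u}$. A union bound over $k$ and the classes concludes.
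\end{proof}

Now let $t_0$ be a large absolute constant, let $t_0\le t\le T$, and take
\[
R:=\sqrt t/(\log t)^7 .
\]
Call an event \emph{negligible} if its probability is at most $C\exp(-(T/t)(\log t)^5)$. By \eqref{e:count} and \eqref{e:max}, outside a negligible event,
\begin{equation}\label{e:basic}
\osum_zk_z\le\frac{CT}{R^2},\qquad\osum_xs_x\le\frac{CT}L,\qquad\sum_{x\text{ in exceptional cells}}\zeta_x(K_T)\le\frac{T}{L^4}.
\end{equation}
Let $F_z$ be cell functionals with $\bE\exp(c|F_z|/R^2)\le C$. For $\lambda=\pm L^{-4}$, Lemma~\ref{l:dec} applies to $\lambda(F_z-\bE F_z)/R^2-C\lambda^2\one\{k_z\ge1\}$ and $0$. With $u=T/(R^2L^8)$ it shows that, outside a negligible event,
\begin{equation}\label{e:conc}
\Bigl|\osum_z(F_z-\bE F_z)\Bigr|\le CT/L^4 .
\end{equation}
Put $Z_z:=\sum_{x\in z}\zeta_x$. By Lemma~\ref{l:site}(a) and Jensen's inequality, \eqref{e:conc} applies whenever $|F_z|\le C(Z_z+R^2)$.

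\begin{proposition}[Global estimates]\label{p:global}
Each of the following holds for $K_T$ outside a negligible event.
\begin{itemize}
\item[(a)] $N_T=c_\xi L^{-1}\sum'_xs_xe^{-s_x}+O(T/L^3)$, and the same holds for $\sum_x\alpha_x$ with $\log4$ in place of $c_\xi$.
\item[(b)] If $T/t$ is an integer and $K^i:=B[(i-1)t,it]$, then the quantity $Y$ of Lemma~\ref{l:glue} is at most $CT/L^3$.
\item[(c)] For a given set $\mathcal A$ of sites, $\sum_{x\in\mathcal A}\zeta_x\le CL^{-1}\card\{x\in\mathcal A:d(x)\le2\}+CT/L^4$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{l:glue}(a), Lemma~\ref{l:site}(c), \eqref{e:basic} and \eqref{e:conc}. For (c), Lemma~\ref{l:site}(a) gives $\bE\zeta_x\le CL^{-1}(1-e^{-s})\le CL^{-1}\bP[d(x)\le2]$. Apply \eqref{e:conc} to the sums of $\zeta_x-CL^{-1}\one\{d(x)\le2\}$ over $x\in\mathcal A\cap z$, and use \eqref{e:basic}.

For (b), the sites with at least two visitors contribute $O(T/L^3)$, by Lemma~\ref{l:site}(b), \eqref{e:basic} and \eqref{e:conc}. Any other site counted by $Y$ is in an exceptional cell, or in a cell with an excursion in progress at one of the times $it$. There are at most $CT/t$ cells of the latter kind. Those that are not exceptional contribute at most $C(T/t)LR^2+\sum'_z(Z_z-LR^2)_+$. Since $\bE(Z_z-LR^2)_+\le CR^2e^{-cL}$, this is $O(T/L^4)$ by \eqref{e:conc}.
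\end{proof}

\section{The mean and exponential moments}\label{s:exp}

Put $m_t:=\E[N_t]$ and $v(t):=t/(\log t)^3$, and let $\|X\|:=\inf\{s>0:\E e^{|X|/s}\le2\}$. The interaction of two consecutive blocks is
\[
X_t:=N(B[0,t])+N(B[t,2t])-N_{2t}.
\]

\begin{proposition}[Concentration]\label{p:exp}
For $t\ge t_0$,
\[
m_t=\frac{\kappa t}{(\log t)^2}+O(v(t)),\qquad\|X_t\|\le Cv(t),\qquad\|N_t-m_t\|\le Cv(t).
\]
Moreover $\kappa=4\pi c_\xi/\rho^2$.
\end{proposition}

\begin{proof}
Shift the lattice of sites by a uniform random vector independent of $B$. Seen from $B_t$, the lattice is then also independent of $B$.

\emph{The mean.} Apply Proposition~\ref{p:global}(a) with $T=t$. The negligible event contributes $o(1)$ to the expectations, because $\E[Z_t^2]\le Ct^2$. Hence
\[
m_t=\frac{c_\xi}{\log4}\,\E\sum_x\alpha_x+O(v(t))=\frac{c_\xi}{\rho^2\log4}\,\E\bigl|\{\tfrac12<d\le2\}\bigr|+O(v(t)).
\]
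By \eqref{e:area} and scaling, the last expectation is $4\pi(\log4)\,t/(\log t)^2+O(v(t))$.

\emph{The interaction.} Seen from $B_t$, the two blocks $K^1,K^2$ are traces of independent Brownian motions. Let $\mathcal I$ be the set of sites $x$ such that both meet $\cD(x,2)$. By Lemma~\ref{l:glue}(a),
\[
|X_t|\le1+C\sum_{x\in\mathcal I}\bigl(\zeta_x(K^1)+\zeta_x(K^2)+\zeta_x(K_{2t})\bigr).
\]
Apply Proposition~\ref{p:global}(c) to each block, conditionally on the other, and part (b) to their union. Outside an event of probability $C\exp(-(\log t)^5)$,
\begin{equation}\label{e:X}
|X_t|\le C\card\mathcal I/\log t+Cv(t).
\end{equation}
Let $1\le j\le\sqrt t$ be an integer and $\lambda:=j/t$. Let $q(x):=\E e^{-\lambda\tau}$, where $\tau$ is the hitting time of $\cD(x,4)$ from the origin. For $|x|\ge4$ this is the ratio of Bessel functions $\mathrm K_0(|x|\sqrt{2\lambda})/\mathrm K_0(4\sqrt{2\lambda})$. So the sum of $q^2$ over any translate of $\rho\Z^2$ is at most $Ct/(j(\log t)^2)$. A Brownian motion from $x_0=0$ visits $\cD(x_1,2),\dots,\cD(x_j,2)$ in this order before time $t$ with probability at most $e^j\prod_iq(x_i-x_{i-1})$. Summing over the orders for both blocks, and using the Cauchy--Schwarz inequality, we get
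\[
\E[(\card\mathcal I)^j]\le e^{2j}(j!)^2\Bigl(\frac{Ct}{j(\log t)^2}\Bigr)^j\le\Bigl(\frac{Cjt}{(\log t)^2}\Bigr)^j .
\]
With \eqref{e:X} this gives $\Prob[|X_t|\ge Cjv(t)]\le Ce^{-j}$ for $j\le(\log t)^4$. For larger $j$ the same bound follows from Proposition~\ref{p:crude}, since then $jv(t)\ge t\log t$.

\emph{The fluctuation.} Halve $[0,t]$ repeatedly, until the pieces have length in $[t_0,2t_0)$. Then $N_t$ is the sum of the hole counts of these pieces, minus, for each generation $j\ge0$, a sum of $2^j$ independent copies of $X_{t2^{-j-1}}$. By Bernstein's inequality, a sum of $n$ independent centred variables of norm at most $s$ has norm at most $Cs\sqrt n$. Therefore
\[
\|N_t-m_t\|\le C\sqrt t+C\sum_j2^{j/2}v(t2^{-j-1})\le Cv(t)\sum_{j\ge0}2^{-j/2}(1+j)^3.\qedhere
\]
\end{proof}

\section{The upper tail}\label{s:up}

For $\bar n_T\le n\le T$ put $t_*:=\exp\sqrt{\kappa T/n}\le T$, so that $n=\kappa T/(\log t_*)^2$ and $J_T(n)=T/t_*$. In this section $A\ge t_0$ is a large absolute constant.

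\subsection{The upper bound}

Let $n\le T$. If $T\le At_*$, the bound is trivial for small $c$. Otherwise choose $t\in[At_*,2At_*]$ such that $k:=T/t$ is an integer, and cut the path into blocks $K^i$ of duration $t$. Lemma~\ref{l:glue}(b) gives $N_T\le\sum_iN(K^i)+Y$. Apply Chernoff's bound and Proposition~\ref{p:exp} to the sum, and Proposition~\ref{p:global}(b) to $Y$. Outside an event of probability $2e^{-k}$,
\[
N_T\le\frac{\kappa T}{(\log t)^2}+\frac{CT}{(\log t)^3}<\frac{\kappa T}{(\log t-\log A)^2}\le n,
\]
where the middle inequality holds once $2\kappa\log A>C$. As $k\ge J_T(n)/(2A)$, this is the required bound. For $T<n\le CT$ it follows from the case $n=T$, and for larger $n$ it is \eqref{e:crude}.

\subsection{The lower bound}

\emph{Separated blocks.} Let $n\le T$ and $t_*\ge2A^2$. Choose $t\in[t_*/(2A),t_*/A]$ such that $k:=T/t$ is an integer. Require of each block that its horizontal displacement stays in $(-\sqrt t,4\sqrt t)$ and ends in $(3\sqrt t,4\sqrt t)$. These events are independent and have a common probability $p>0$ that does not depend on $t$.

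On their intersection no disc $\cD(x,2)$ meets two nonconsecutive blocks. So Lemma~\ref{l:glue}(a) gives $N_T=\sum_iN(K^i)-\sum_{i<k}X^i$, where $X^i$ is the interaction of the blocks $i$ and $i+1$. Each term depends on at most two blocks of increments. By Proposition~\ref{p:exp}, the conditional mean of $|N_T-km_t|$ is at most $Cp^{-2}kv(t)$. Hence, with probability at least $p^k/2$,
\[
N_T\ge\frac{\kappa T}{(\log t)^2}-\frac{CT}{(\log t)^3}\ge\frac{\kappa T}{(\log t+\log A)^2}\ge n .
\]
The middle inequality holds for large $A$, because $t\ge A$. Since $k\le2AJ_T(n)$, this proves the bound. If $t_*<2A^2$, then $J_T(n)\asymp T$, and the bound follows from the case $n=T$ below.

\emph{Rows of small holes.} Let $n\ge T$. For a large integer $k$ put $\delta:=1/k$ and $q_j:=(5+j\delta,0)$, $0\le j\le k$. Let $x_j$ be the midpoint of $q_{j-1}$ and $q_j$, and let $\mathcal D:=\bigcup_j\cD(x_j,1)$. The \emph{targets} are the discs of radius $\delta^2/100$ about the points $q_j\pm(0,1-\delta^2/16)$. Suppose that the path avoids $\mathcal D$ and visits a point $y_j^\pm$ of each target. Then the polygon $y_{j-1}^+q_{j-1}y_{j-1}^-y_j^-q_jy_j^+$ lies in the sausage, and it surrounds $x_j$ and no other $x_i$. So the $x_j$ lie in $k$ distinct holes.

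For $0\le h\le1$, the point $q_j\pm(0,1-\delta^2/16+h)$ is at distance at least $c(\delta^2+h)$ from $\mathcal D$. Hence two neighbouring targets are joined by a Harnack chain of $O(\log k)$ discs off $\mathcal D$, whose radii grow geometrically from order $\delta^2$ to order $\delta$ and then shrink again. Similar chains join $D(0,1)$ to the upper row, the upper row to the lower row, and the lower row to $D((10,0),1)$. We obtain one chain of $O(k\log k)$ discs in $[-2,12]\times[-3,3]$, and the sum of the squared radii is at most an absolute constant $t_1$.

The path goes from a disc to the next, in a time equal to the squared radius and without meeting $\mathcal D$, with probability at least $c$. So, with probability at least $e^{-Ck\log k}$, it follows the chain, then waits until time $t_1$ and ends in $D((10,0),1)$, without leaving the rectangle or meeting $\mathcal D$. Repeat this $\lfloor T/t_1\rfloor$ times, translating by $(10,0)$ each time, and let the path stay near its last position until time $T$. No stage meets the set $\mathcal D$ of another stage. With $k=\lceil Cn/T\rceil$ we obtain at least $n$ holes, with probability at least $\exp(-Cn\log(2n/T))$. This completes the proof of \eqref{e:up}. \qed

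\subsection{Proof of Corollary~\ref{c:mom}}

By scaling we take $r=1$. Put $\theta:=T/p$, fix $\epsilon\in(0,1)$, and let $n_0:=(1+\epsilon)^2\kappa T/(\log\theta)^2\ge\bar n_T$. Let $\theta$ be large. For $n_0\le n\le T$ we have $J_T(n)\ge p\,\theta^{\epsilon/(1+\epsilon)}$ and $n/n_0\le C(\log\theta)^2$. For $n>T$ we have $J_T(n)\ge n\log2$ and $en/n_0\le n/p$. So, for any fixed $M\ge2$ and large $\theta$, \eqref{e:up} gives $\Prob[N_T\ge n]\le2(n_0/(en))^{Mp}$ for all $n\ge n_0$. Integrating, $\E[N_T^p]\le n_0^p(1+2e^{-M})$.

Conversely, if $\epsilon p\ge1$, take $n:=\kappa T/(\log(\theta/\epsilon))^2$. Then $J_T(n)=\epsilon p$, so $\E[N_T^p]^{1/p}\ge ne^{-C\epsilon}$. If $\epsilon p<1$, use $\E[N_T^p]^{1/p}\ge m_T$ and $\log\theta\sim\log T$. Finally let $\epsilon\to0$ and $M\to\infty$. \qed

\section{The lower tail}\label{s:low}

Write $n=\kappa T/(\log T+y)^2$ with $y\in[0,\infty]$, so that $J_T(n)=\min(1+y,T^{1/3})$.

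For a square $\mathsf Q$ of side $u$, let $j\mathsf Q$ be the concentric square of side $ju$. A \emph{round} in $\mathsf Q$ is a piece of path of duration $u^2$ that starts and ends in $\mathsf Q$ and stays in $5\mathsf Q$. From any point of $\mathsf Q$, the path makes a round that stays in $3\mathsf Q$ with probability at least $c$. The standard hitting estimate for a small disc gives
\begin{equation}\label{e:round}
\Prob[\text{the path makes a round that hits }\cD(x,\epsilon)]\ge\frac c{\log(2+u/\epsilon)}\qquad(x\in3\mathsf Q,\ \epsilon>0).
\end{equation}

\subsection{Deviations up to the order of the mean}\label{ss:mod}

For any fixed $A'$ and $y\le A'\log T$, we have $m_T-n\ge(c(A')y-C)v(T)$. So Proposition~\ref{p:exp} gives the upper bound in \eqref{e:low} in this range.

For the lower bound let $k\le\log T$ be an integer. Cut the path into $2k$ blocks of duration $t:=T/(2k)$, and let $\mathsf Q$ be the centred square of side $\sqrt t$. Define a law $\Q$ by conditioning each block in turn, given the past, to be a round in $\mathsf Q$; the first $k$ blocks are also conditioned to stay in $3\mathsf Q$. Then $d\Q/d\Prob\le C^k$, and the law of the increments of one block has density at most $C$. Hence $\E_\Q N(K^i)\le m_t+Cv(t)$. Also $\E_\Q Y\le Cv(T)$, by Proposition~\ref{p:global}(b), $Y\le Z_T$ and $C^k\le T^C$.

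The holes of the first $k$ blocks lie in $3\mathsf Q$. Choose a point in each. By \eqref{e:round}, the last $k$ blocks stay at distance more than $1$ from that point with conditional probability at most $(1-c/\log T)^k\le1-c'k/\log T$, and otherwise the hole is not a hole of $K_T$. By Lemma~\ref{l:glue}(b),
\[
\E_\Q N_T\le k\bigl(m_t+Cv(t)\bigr)\Bigl(2-\frac{c'k}{\log T}\Bigr)+Cv(T)\le m_T+\bigl(C\log(2k)-ck\bigr)v(T).
\]
Thus $V:=(m_T-N_T)_+/v(T)$ has $\E_\Q V\ge ck$ when $k\ge C$. Moreover $\Q[V\ge u]\le C^ke^{-cu}$ by Proposition~\ref{p:exp}, so $\E_\Q V^2\le Ck^2$. The Paley--Zygmund inequality gives $\Q[V\ge ck]\ge c$, and hence $\Prob[V\ge ck]\ge e^{-Ck}$. Since $m_T-n\le C(1+y)v(T)$, the choice $k=\lceil C(1+y)\rceil$ proves the lower bound in \eqref{e:low} for $y\le c\log T$.

\subsection{Few holes: the upper bound}

Let $R_0$, and then $A$, be large absolute constants. Call $b$ \emph{admissible} if $A\log T\le b\le(T/R_0^2)^{1/3}$, and put
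\[
R:=\sqrt{T/b^3}\ge R_0,\qquad L:=\log R\le b/A,\qquad\text{so that}\quad T/b^2=bR^2 .
\]

\begin{proposition}\label{p:deepup}
If $b$ is admissible, then $\Prob[N_T\le T/b^2]\le e^{-cb}$.
\end{proposition}

\begin{proof}
\emph{Step 1: moderately visited cells carry holes.} Use the cells of side $R$. Let $M_z$ be the number of points $x\in20\Z^2\cap z$ that lie in a hole contained in $D(x,4)$. Then $M_z\le R^2$ and $\sum_zM_z\le N_T$. The point $x$ is counted if one excursion makes a loop around it in $D(x,4)\setminus\cD(x,2)$ and avoids $\cD(x,1)$, while the others avoid $\cD(x,4)$. These $k$ events are disjoint. By \eqref{e:hit} and the ruin formula, each has probability at least $cL^{-2}e^{-C_1k/L}$. Hence
\[
\bE e^{-M_z/R^2}\le1-\tfrac12R^{-2}\,\bE M_z\le1-cL^{-2}ke^{-C_1k/L}.
\]
Let $\ell_z$ be the time spent in $z$, divided by $R^2$, and $\ell_z^i$ the part due to the $i$-th excursion. Put $\Phi(u):=ue^{-C_2u/L}$. By independence,
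\begin{equation}\label{e:prod}
\bE\Phi(\ell_z)=\sum_i\bE\bigl[\ell^i_ze^{-C_2\ell^i_z/L}\bigr]\prod_{j\ne i}\bE\bigl[e^{-C_2\ell^j_z/L}\bigr].
\end{equation}
By \eqref{e:kac}, each factor of the product is at most $1-cC_2/L$ when $L\ge C_2$. Choose $C_2\ge1$ so large that $\bE\Phi(\ell_z)\le Cke^{-C_1k/L}$. Since $\Phi\le L$, Lemma~\ref{l:dec} applies to $\epsilon L^{-2}\Phi(\ell_z)$ and $-M_z/R^2$, for a small absolute $\epsilon$. So, outside an event of probability $CTe^{-cb}$,
\begin{equation}\label{e:H}
H:=L^{-2}\sum_z\Phi(\ell_z)\le C(N_T/R^2+b).
\end{equation}
The exceptional cells contribute only $O(1)$ to $H$.

\emph{Step 2: a coarser scale.} Group the cells into large cells $w$ of side $W:=\lceil L\rceil R$, and let $\bE$ now refer to $k$ excursions of $w$. Let $\lambda_w$ be the time spent in $w$, divided by $W^2$, let $w'$ be the large cell directly above $w$, and put
\[
H_w:=L^{-2}\sum_{z\subset w}\Phi(\ell_z),\qquad\eta_w:=\min(\lambda_w,L)\,\one\{\lambda_{w'}\le L\}.
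\]
We claim that $\bE[e^{-H_w}]\,\bE[e^{\epsilon\eta_w}]\le1$ for a small absolute $\epsilon$. By \eqref{e:kac}, we now have $\bE\ell_z^i\asymp1$ and $\bE(\ell_z^i)^2\le C\log L$. So \eqref{e:prod} and Jensen's inequality give
\[
\bE H_w\ge cke^{-Ck/L}.
\]
Also $\bP[\lambda_{w'}\le L]\le e^{L-c_3k}$, by \eqref{e:kac} and Chernoff's bound.

If $k>4L/c_3$, then $\bE e^{\epsilon\eta_w}\le1+e^{-c_3k/2}$ for $\epsilon\le1$. On the other hand $H_w\le CL$ gives $\bE e^{-H_w}\le1-c\,\bE H_w/L\le1-ce^{-Ck/L}$. The claim follows, as $L$ is large.

If $k\le4L/c_3$, then $\bE H_w\ge ck$. Since $|\Phi'|\le1$, replacing one excursion changes $H_w$ by at most $C$ times the sum of the contributions of the old and the new excursion to $\lambda_w$. By \eqref{e:kac}, the martingale differences of $H_w$ therefore have uniformly bounded conditional exponential moments. So, for a small absolute $\theta>0$,
\[
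\bE e^{-H_w}\le\bE e^{-\theta H_w}\le e^{-c\theta k+C\theta^2k}\le e^{-c'k}.
\]
As $\bE e^{\epsilon\eta_w}\le\bE e^{\epsilon\lambda_w}\le e^{C\epsilon k}$, the claim follows again.

By Lemma~\ref{l:dec} at the scale $W$, and since $\eta_w\le L\le b$ in the exceptional cells, $\sum_w\eta_w\le C(H+b)$ outside an event of probability $CTe^{-cb}$. With \eqref{e:H},
\begin{equation}\label{e:eta}
\Prob[N_T\le bR^2]\le CTe^{-cb}+\Prob\Bigl[\sum_w\eta_w\le C_4b\Bigr].
\end{equation}

\emph{Step 3: columns.} Consider a column of large cells, and let $\Lambda$ be the sum of its $\lambda_w$. If it has a cell with $\lambda_w>L$, the highest such cell has $\eta_w=L$. Otherwise $\eta_w=\lambda_w$ throughout the column. In both cases its $\eta_w$ add up to at least $\min(\Lambda,L)$.

So on the last event in \eqref{e:eta}, at most $j:=\lceil C_4b/L\rceil$ columns have $\Lambda>L$. The time spent in the other columns is at most $C_4bW^2\le4C_4TL^2/b^2\le T/2$, by the choice of $A$. Reduce the column indices modulo $4j$. The first coordinate of $B$ becomes a Brownian motion on a circle of length $4jW\le CbR$, and it spends half of its time in one of at most $2^{4j}$ sets, each filling a quarter of the circle.

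Fix such a set. In a time interval of length $C(jW)^2$, the expected proportion of time spent in it is at most $\frac13$, from any starting point. By Azuma's inequality, a proportion $\frac12$ over $[0,T]$ has probability at most $C\exp(-cT/(jW)^2)\le Ce^{-c_5b}$. We have $2^{4j}\le e^{c_5b/2}$ when $R_0$ is large, and the factor $T$ in \eqref{e:eta} is absorbed when $A$ is large.
\end{proof}

For $y\ge A\sqrt\kappa\log T$, the number $b:=\min(y/\sqrt\kappa,(T/R_0^2)^{1/3})$ is admissible, $n\le T/b^2$, and $b\asymp J_T(n)$. With Section~\ref{ss:mod}, this proves the upper bound in \eqref{e:low} for all $y$.

\subsection{Few holes: the lower bound}

\begin{lemma}[Filling a square]\label{l:fill}
There is an absolute $C_6\ge4$ with the following property. Let $b\ge1$ and $w\ge\frac1{100}$, and let $\Sigma$ be the centred square of side $l:=\sqrt{T/(C_6b)}$. Suppose that $l\ge16w$ and $(l/w)\log(2+w)\le b$. Call a site \emph{missed} if its distance to $K_T$ exceeds $\epsilon:=(2+w)^{-9}$. Then, with probability at least $e^{-Cb}$, we have $K_T\subset\Sigma$ and at most $Clw$ sites of $\Sigma$ are missed. If $w<1$, then on this event every missed site of $\Sigma$ is within $4w$ of $\partial\Sigma$.
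\end{lemma}

\begin{proof}
Take the maximal dyadic subsquares $\mathsf Q$ of $\Sigma$ with $5\mathsf Q\subset\Sigma$, and keep those of side at least $w$. They tile a concentric square whose boundary is within $4w$ of $\partial\Sigma$. At most $Cl/u$ of them have side $u$, and the sides of neighbours differ by a factor at most $2$.

In a square of side $u$ let the path make $k_u:=\lceil C_7\log(2+u)\log(2u/w)\rceil$ consecutive rounds. Condition each of these pieces in turn to be a round; the resulting law has density at most $C^{k_u}$. By \eqref{e:round}, under this law the expected number of sites of the square that the rounds miss is at most $Cu^2(w/(2u))^{cC_7}$, which is at most $w^2/2$ for large $C_7$. So, with probability at least $e^{-Ck_u}$ from any start in the square, the rounds are made and miss at most $w^2$ of its sites.

Visit all the squares along a spanning tree of their adjacency graph, starting and ending in a central square, and make these rounds once in each. A move to a neighbouring square, in time $u^2$ and inside $5\mathsf Q$, has probability at least $c$. The total number of rounds and moves is at most
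\[
C\sum_u(l/u)k_u\le C(l/w)\log(2+w)\le Cb .
\]
They last at most $Cbl^2\le T$ if $C_6$ is large. The path then stays in $\Sigma$ until time $T$ with probability at least $ce^{-CT/l^2}\ge e^{-Cb}$. There are $O(l/w)$ squares, and $O(lw)$ sites in the boundary layer. If $w<1$, no site of a square is missed.
\end{proof}

\begin{proposition}\label{p:deeplow}
For large $T$, $\Prob[N_T=0]\ge\exp(-CT^{1/3})$. If $b$ is admissible, then $\Prob[N_T\le CT/b^2]\ge e^{-Cb}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:fill} with $w=\frac1{100}$ and $b=100\,T^{1/3}$. On its event the sausage covers $\Sigma$, which contains the convex hull of $K_T$. So there is no hole.

For admissible $b$ take $w:=RL$. Then $l=bR/\sqrt{C_6}$, and the hypotheses of the lemma hold. For a cell of side $R$ with at least one excursion, let $U_z$ be the number of its missed sites; otherwise let $U_z:=0$. On the event of the lemma, the cells with excursions lie within $5R$ of $\Sigma$, so $\sum'_zU_z\le Clw\le CbR^2L$.

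Since $\epsilon\le R^{-9}$, \eqref{e:hit} shows that the $i$-th excursion hits $\cD(x,\epsilon)$ with probability at most $p_i/8$. So $\bP[x\text{ is missed}]\ge e^{-s/4}$, and Lemma~\ref{l:site}(a) gives $\bE[e^{\zeta_x}-1]\le C_8L^{-1}\bP[x\text{ is missed}]$. Let $n_z\asymp R^2$ be the number of sites of $z$. By Jensen's inequality, and since $U_z\le n_z$,
\[
\bE\exp\frac{Z_z}{n_z}\le1+\frac{C_8\bE U_z}{Ln_z},\qquad\bE\exp\Bigl(-\frac{2C_8U_z}{Ln_z}\Bigr)\le1-\frac{C_8\bE U_z}{Ln_z}.
\]
Apply Lemma~\ref{l:dec}, and use \eqref{e:max} for the exceptional cells. For $u\ge1$, outside an event of probability $CTe^{-cu}$,
\[
N_T\le Z_T\le CL^{-1}\osum_zU_z+CuR^2 .
\]
Take for $u$ a large multiple of $b$. The excluded event then has less than half the probability of the event of Lemma~\ref{l:fill}, and on the rest of that event $N_T\le CbR^2$.
\end{proof}

Let $y\ge c\log T$, so that $n\ge c'T/y^2$. Let $b$ be so large a multiple of $y$ that $b\ge A\log T$ and $CT/b^2\le n$. If $b$ is admissible, the second bound of Proposition~\ref{p:deeplow} applies. Otherwise $J_T(n)\asymp T^{1/3}$, and the first one applies. With Section~\ref{ss:mod}, this completes the proof of \eqref{e:low} and of Theorem~\ref{t:main}. \qed

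\section{Proof of Theorem~\ref{t:ldp}}\label{s:ldp}

Put $\tau:=\log T$. Dividing space by $\sqrt{T/\tau}$ and time by $T/\tau$ gives a Brownian motion on $[0,\tau]$. Let $\mu$ be its normalized occupation measure. We use the Donsker--Varadhan bounds \cite{DV} for $\mu$, in the weak topology and at speed $\tau$. The rate is $\frac12\|\nabla\phi\|_2^2$ at a density $\phi^2$ with $0\le\phi\in H^1$, and is infinite at all other measures. The lower bound holds for open sets of probability measures on the plane. The upper bound holds for closed sets once the path is folded onto a torus. The conditioning in Step~2 and the folding in Step~4 follow \cite{BBH}.

Let $j$ be a smooth even probability density on the unit disc, and $j_\delta:=\delta^{-2}j(\cdot/\delta)$. For a probability density $f$ put $\mathcal E(f):=\int fe^{-2\pi f}$. Then
\begin{equation}\label{e:lip}
|\mathcal E(f)-\mathcal E(g)|\le\min\bigl(\|f-g\|_1,\ C\|f-g\|_2\bigr).
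\end{equation}
For the second bound, write $\mathcal E(f)=1-\int f(1-e^{-2\pi f})$, and note that the derivative of $u(1-e^{-2\pi u})$ is $O(\sqrt u)$. Also $\|\phi^2*j_\delta-\phi^2\|_1\le2\delta\|\nabla\phi\|_2$ when $\|\phi\|_2=1$.

\emph{Step 1: from holes to occupation times.} Use Section~\ref{s:exc} with $t=T$, in the original scale. Let $\Phi(u):=ue^{-2\pi u/\tau}$, and let $\bar G:=\sum_iG_i$ in each cell. By \eqref{e:hit}, $s_x=(1+o(1))2\pi\bar G(x)/\tau$ uniformly, and we have $|\nabla\bar G|\le Ck_z/R$. So Proposition~\ref{p:global}(a), \eqref{e:basic} and $\kappa=4\pi c_\xi/\rho^2$ give, outside a negligible event,
\[
N_T=\frac\kappa{\tau^2}\Bigl(\osum_z\int_z\Phi(\bar G)+o(T)\Bigr).
\]
Let $\ell(x):=\int_0^Tj_{R/L}(x-B_s)\,ds$. Under $\bP$ it has mean $\bar G(x)+O(k/L)$, and variance $O(k\log L)$ by \eqref{e:kac}. Since $|\Phi'|\le1$ and $|\Phi''|\le C/L$, we get $\bE\Phi(\ell(x))=\Phi(\bar G(x))+O(kL^{-1}\log L)$. As $\Phi\le CL$, we may apply \eqref{e:conc} to $L^{-1}\int_z\Phi(\ell)$ and ignore the exceptional cells. Thus the sum in the display equals $\int_{\R^2}\Phi(\ell)+o(T)$. After rescaling, outside an event of probability $Ce^{-\tau^5}$,
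\begin{equation}\label{e:approx}
N_T/\bar n_T=\mathcal E(\mu*j_{\delta_\tau})+o(1),\qquad\delta_\tau:=(R/L)\sqrt{\tau/T}\in[\tau^{-8},\tau^{-7}].
\end{equation}

\emph{Step 2: a fixed mollifier.} Fix a small $\delta$, and choose $h\in[\delta,2\delta]$ such that $\tau/h$ is an integer. Condition on the rescaled path at the multiples of $h$, and denote conditional means by a bar. Let $\delta'\in\{\delta,\delta_\tau\}$ and $f:=\mu*j_{\delta'}$. This is a sum of $\tau/h$ independent terms of mass $h/\tau$. By \eqref{e:lip} and the bounded differences inequality, $\mathcal E(f)$ differs from its conditional mean by more than $\delta^{1/4}/3$ with probability at most $2\exp(-c\tau/\sqrt\delta)$.

An increment of a bridge over a time $r$ has density at most $Ch/(r(h-r))$, whatever the endpoints. Hence the conditional mean of $\|f-\bar f\|_2^2$ is at most
\[
\frac C\tau\int_0^h\min\Bigl(\delta'^{-2},\frac h{r(h-r)}\Bigr)dr\le\frac{C\log\tau}\tau .
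\]
So the conditional mean of $\mathcal E(f)$ is $\mathcal E(\bar f)+o(1)$. Finally $\bar\mu$ is a mixture of Gaussian densities with variances $r(h-r)/h$, where $r$ is uniform on $[0,h]$. This gives $\|\bar f-\bar\mu\|_1\le C\delta'/\sqrt h\le C\sqrt\delta$. We use these bounds for both values of $\delta'$, together with \eqref{e:approx}. For small $\delta$ and large $T$,
\begin{equation}\label{e:approx2}
\Prob\bigl[|N_T/\bar n_T-\mathcal E(\mu*j_\delta)|>\delta^{1/4}\bigr]\le5\exp(-c\tau/\sqrt\delta).
\end{equation}
The map $\mu\mapsto\mathcal E(\mu*j_\delta)$ is weakly continuous, by Scheff\'e's lemma.

\emph{Step 3: the lower bound.} The dilation $\phi_\lambda:=\lambda\phi(\lambda\,\cdot)$ preserves the $L^2$ norm and multiplies the energy by $\lambda^2$. Also
\begin{equation}\label{e:dil}
\mathcal E(\phi_\lambda^2)=\int\phi^2e^{-2\pi\lambda^2\phi^2},
\end{equation}
which decreases strictly to $0$ as $\lambda\to\infty$. So $I(a)$ is finite, and it is also the infimum under the strict constraint $\mathcal E(\phi^2)<a$. For such a $\phi$ and small $\delta$, the open set $\{\mu:\mathcal E(\mu*j_\delta)<a-\delta^{1/4}\}$ contains $\phi^2$. With \eqref{e:approx2}, we get $\liminf\tau^{-1}\log\Prob[N_T\le a\bar n_T]\ge-I(a)$.

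\emph{Step 4: the upper bound.} Fold the path onto the torus of side $M$. This does not increase $\mathcal E(\mu*j_\delta)$, because $ue^{-2\pi u}$ is subadditive. So the event $\{\mathcal E(\mu*j_\delta)\le a+\delta^{1/4}\}$ has an exponential rate at least the infimum of $\frac12\|\nabla\phi\|_2^2$ over the functions $\phi$ on the torus with $\|\phi\|_2=1$ and $\mathcal E(\phi^2*j_\delta)\le a+\delta^{1/4}$.

Take such a $\phi$ with energy at most $I(a)$. By averaging, some fundamental square has a boundary layer of width $\sqrt M$ on which $\phi^2$ has mass at most $4/\sqrt M$. Multiply $\phi$ by a cutoff that rises linearly from $0$ to $1$ across this layer, and normalize. This gives $\psi\in H^1(\R^2)$ with $\|\nabla\psi\|_2\le\|\nabla\phi\|_2+o(1)$ and $\mathcal E(\psi^2)\le a+o(1)$, uniformly as $M\to\infty$ and $\delta\to0$. Hence $\limsup\tau^{-1}\log\Prob[N_T\le a\bar n_T]\le-I(a+)$.

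\emph{Step 5: $I(a+)=I(a)$.} Take normalized $\phi_n\ge0$ with $\mathcal E(\phi_n^2)\le a+o(1)$ and energies tending to $I(a+)$. We claim that $\gamma_n:=\int_{\{\phi_n\le2\}}\phi_n^4$ stays away from $0$. Suppose that $\gamma_n\to0$ along a subsequence. The Sobolev inequality for $(\min(\phi_n,2)-1)_+$ in $W^{1,1}$ gives
\[
|\{\phi_n\ge2\}|\le C\|\nabla\phi_n\|_2^2\,|\{1<\phi_n<2\}|\le C\|\nabla\phi_n\|_2^2\,\gamma_n\to0 .
\]
Since $\|\phi_n\|_4$ is bounded, $1-\mathcal E(\phi_n^2)\le2\pi\gamma_n+\int_{\{\phi_n>2\}}\phi_n^2\to0$, which contradicts $a<1$. By \eqref{e:dil}, a dilation by $\lambda\in[1,2]$ lowers $\mathcal E(\phi_n^2)$ by at least $c(\lambda-1)\gamma_n$. So dilations by suitable $\lambda_n\to1$ restore the constraint $\mathcal E\le a$. Thus $I(a)\le I(a+)$, and the reverse inequality is clear. \qed

\section{Remarks}

\emph{The rate of convergence.} Proposition~\ref{p:exp} shows that the convergence of $N_T(\log T)^2/T$ to $\kappa$ holds in every $L^p$, $p<\infty$, with an error $O(1/\log T)$. By Proposition~\ref{p:crude}, $N_T$ has exponential moments of all orders for each $T\ge1$.

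\emph{What is not proved.} Outside the range of Theorem~\ref{t:ldp}, the constants in our upper and lower bounds differ. In particular we do not show that $T^{-1/3}\log\Prob[N_T=0]$ converges. The constructions of Sections~\ref{s:up} and~\ref{s:low} have the optimal cost up to a constant factor, but we make no claim about the shape of the path conditioned on a deviation.

\end{document}
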